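\documentclass[reprint,amsmath,amssymb,aps,prb]{revtex4-2}
\usepackage{bm}
\usepackage{hyperref}
\newcommand{\p}{\partial}
\newcommand{\bv}{\bm v}
\newcommand{\bk}{\bm k}
\newcommand{\hk}{\hat{\bm k}}
\newcommand{\bN}{\bm N}
\newcommand{\bM}{\bm M}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Chern Bands and One-Way Flexural Waves in Chiral Superfluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the linear dynamics of a chiral superfluid on a flexible surface of arbitrary shape, carrying an arbitrary steady supercurrent, with no expansion in slope or curvature. The equations retain the Berry phase of the condensate, which earlier treatments of the coupled Goldstone and flexural modes leave out, and which changes the spectrum qualitatively. A wall between opposite chiralities guides a flexural wave even at zero current, and we prove that this wave travels in one direction only. With a current, the wall buckles at a critical velocity that we obtain exactly. It depends on the direction of flow once the superfluid stiffness exceeds a threshold set by the bending rigidity. On a cylinder of any radius, the previously predicted Dirac cones are gapped for every subsonic flow. On a general surface we classify the local band structure completely: Dirac points occur only on saddles, and the hybrid bands carry Chern number $\pm1$ exactly when three angles, fixed by the asymptotic directions and the flow, satisfy the triangle inequalities.
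\end{abstract}

\maketitle

\section{Introduction}

A spinning body resists any change in the direction of its axis. In a chiral superfluid film every Cooper pair carries angular momentum $\ell\hbar$ along the surface normal, so bending the film tilts a dense array of gyroscopes. In field theory this appears as a coupling of the order parameter to the spin connection of the surface \cite{HMS}. On a rigid surface the coupling ties vorticity to Gaussian curvature \cite{MerminHo}, produces a geometric Meissner effect in the charged case \cite{Kvorning}, and exerts forces on vortices \cite{JB}.

On a flexible surface the condensate also acts back on the shape. A current gradient changes the flexural dispersion \cite{JB}, and thermal shape fluctuations shift the vortex unbinding transition \cite{CJ}. The most complete dynamical study is that of Bai, Cardoso, Malek and Jiang \cite{Bai}, who linearized a small-slope action about flat and quadratic backgrounds. They found a flexural wave bound to a jump in the supercurrent, a curvature-induced tension, and hybrid Goldstone--flexural bands that touch at four tilted Dirac points on the principal axes.

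That analysis is restricted to small slopes. In addition, the phase action of Refs.~\cite{JB,CJ,Bai} omits the term of first order in time derivatives that is left over when the density is integrated out. This term, the Berry phase of the condensate, has no effect on a rigid surface. On a moving surface it enforces particle conservation and supplies the gyroscopic torque.

Here we remove both restrictions. We obtain the exact quadratic action about any steady state, Eq.~\eqref{eq:L2}, and solve it on three kinds of background.

(a) On a plane with a wall, the wave of Ref.~\cite{Bai} needs a current and propagates equally in both directions. We find a wave that needs no current and is strictly one-way. We also show that the minimal momentum found in Ref.~\cite{Bai} marks a buckling instability, and we compute the critical current of a chirality wall in the full theory.

(b) On a cylinder, the four Dirac points are gapped, and no subsonic flow restores them.

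(c) On a general surface, we determine all Dirac points and the Chern number of the hybrid bands in closed form, Eq.~\eqref{eq:C}. The bands of Ref.~\cite{Bai} have a real dynamical matrix and no Berry curvature away from the touching points. We find Chern number $\pm1$ on open sets of saddle geometries, for arbitrarily small Mach number.

Several ingredients have precedents. The Berry term is part of the effective theory on a prescribed geometry \cite{HMS}. Covariant treatments exist for ordinary fluid membranes \cite{Armas} and for hexatic order on spheres and cylinders \cite{Lenz}. Morales recently showed that curvature couples flexural motion to the Hall viscosity of a crystal \cite{Morales}. Gyroscopic continua are a classical subject \cite{Hughes}, one-way flexural waves are known in plates carrying lattices of spinners \cite{Carta}, and a Berry term that acts only at an edge is the mechanism of chiral Berry plasmons \cite{Song}. Curvature produces topological modes in flocks \cite{Flock} and shells \cite{Saw}. The idea that a winding coupling turns a resonance ring into a Chern band comes from topological polaritons \cite{Karzig}. To our knowledge, Eq.~\eqref{eq:L2} and the results (a)--(c) are new.

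Section~\ref{sec:model} defines the model and Sec.~\ref{sec:eom} gives its linearization. Sections~\ref{sec:wall}, \ref{sec:cyl} and \ref{sec:saddle} treat the three backgrounds in turn, and Sec.~\ref{sec:concl} concludes. The longer derivations are in the appendices.

\section{Goldstone and flexural modes on a moving surface}\label{sec:model}

Let $\bm X(r,t)$ be the surface, with metric $g_{ij}$, unit normal $\bN$ and curvature tensor $b_{ij}=\bN\cdot\p_i\p_j\bm X$. The principal curvatures are $a_{1,2}$, and $H=(a_1+a_2)/2$, $K=a_1a_2$. For tangent vectors we write $b(\bm u,\bm v)=b_{ij}u^iv^j$, $\bm u\times\bm v=\epsilon_{ij}u^iv^j$ and $\curl\bm u=\epsilon^{ij}\nabla_iu_j$. The surface has normal velocity $w=\bN\cdot\dot{\bm X}$, and the coordinates slide along it with velocity $c^i=g^{ij}\p_j\bm X\cdot\dot{\bm X}$.

We start from the Ginzburg--Landau action of Ref.~\cite{Bai}, write $\psi=\sqrt n\,e^{i\theta}$, and neglect quantum pressure as is done there. With the spin connection $\Omega_\mu=\hat{\bm e}_1\cdot\p_\mu\hat{\bm e}_2$ and $\pi_\mu=\hbar(\p_\mu\theta+\ell\Omega_\mu)$, the Lagrangian is
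\begin{align}
L=\int dA\Big[&-n(\pi_0-c^i\pi_i)-\frac{n}{2m}g^{ij}\pi_i\pi_j-V(n)\nonumber\\
&+\frac{\kappa_0+mn}{2}\,w^2\Big]-E_{\rm sub}.\label{eq:L}
\end{align}
Here $n$ and $m$ are the density and mass of the pairs, and $\kappa_0$ is the mass density of the substrate. We have included two terms that the motion of the surface requires. The term with $c^i$ makes $L$ independent of the choice of moving coordinates, and $mnw^2/2$ is the kinetic energy of the pairs along the normal.

The substrate has the Helfrich energy \cite{Helfrich}
\begin{equation}
E_{\rm sub}=\int dA\Big[\sigma+\frac{\kappa_r}{2}(2H)^2\Big],
\end{equation}
to which we add the potential of any static load that holds it in shape. We use the abbreviations
\begin{gather}
\gamma=\frac{\hbar^2n}{m},\quad \gamma_0=\frac{\hbar^2}{V''},\quad u^2=\frac{\gamma}{\gamma_0},\quad s=\hbar\ell n,\nonumber\\
P=nV'-V,\quad \Sigma=\sigma-P,\quad \mu=\kappa_0+mn,
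\end{gather}
and assume $V''>0$ and $\ell\neq0$. Thus $u$ is the speed of sound, $s$ the angular momentum density, $P$ the pressure and $\Sigma$ the net tension. On a plane at rest the Goldstone mode has $\omega=uk$, and the flexural mode has $\mu\omega^2=\Sigma k^2+\kappa_rk^4$.

Integrating out the density about its mean $\bar n$ gives the phase action in Eq.~(1) of Ref.~\cite{Bai}, together with the Berry term
\begin{equation}
-\hbar\bar n\int dA\,(\p_t\theta+\ell\Omega_0).\label{eq:berry}
\end{equation}
When the surface moves, $dA$ and $\Omega_0$ depend on its shape, and this term is no longer a total time derivative.

\section{Equations of motion on an arbitrary background}\label{sec:eom}

A steady state consists of a surface, a density $n>0$ and a velocity $v_i=\pi_i/m$. They satisfy
\begin{gather}
\nabla\cdot(n\bv)=0,\qquad \curl\bv=\hbar\ell K/m,\nonumber\\
\tfrac12mv^2+V'(n)=\text{const},\label{eq:bg}\\
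\frac{\delta E_{\rm sub}}{\delta h}=\curl(s\,b\bv)-mn\,b(\bv,\bv)-2HP,\nonumber
\end{gather}
where $h$ is a displacement along the normal. The last line is the balance of normal forces. It can also be read as fixing the load needed for a chosen shape.

We displace the surface by $h\bN$ and carry the frame $\hat{\bm e}_{1,2}$ along by the smallest rotation that follows the normal. Let $\varphi$ be the change of the phase in this frame. It does not depend on the background frame, and at small slope it reduces to the redefined phase $\delta\phi$ of Ref.~\cite{Bai}. With $D=\p_t+v^i\nabla_i$, define
\begin{align}
A_i&=\epsilon^{jk}\,\p_jh\;b_{ki},\nonumber\\
j_0&=D\varphi+\ell\,\bv\cdot\bm A+\frac m\hbar\,b(\bv,\bv)\,h,\label{eq:j}\\
\bm j&=\nabla\varphi+\ell\bm A+\frac{2m}{\hbar}\,h\,b\bv .\nonumber
\end{align}
We show in Appendix~\ref{app:L2} that, about any smooth steady state, the quadratic Lagrangian density is exactly
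\begin{align}
\mathcal L_2={}&\frac{\gamma_0}{2}j_0^2-\frac\gamma2|\bm j|^2+2\hbar nH\,h\,j_0\nonumber\\
&-\frac s2\,\nabla h\times D\nabla h-sK\,h\,\nabla h\times\bv\nonumber\\
&+\frac{\kappa_0}{2}\dot h^2+\frac{mn}{2}\big[(Dh)^2+|b\bv|^2h^2\big]\nonumber\\
&+P\Big[Kh^2+\frac12|\nabla h|^2\Big]-\frac12h\cK h .\label{eq:L2}
\end{align}
All coefficients are evaluated on the background. The operator $\cK$ is the second variation of $E_{\rm sub}$, which is known for any surface \cite{Capovilla}. We need only that it is self-adjoint and reduces to $\kappa_r\Delta^2-\sigma\Delta$ on a plane.

Setting $\Phi=\gamma_0j_0+2\hbar nHh$ and $\bm W=\Phi\bv-\gamma\bm j$, the equations of motion are
\begin{equation}
\p_t\Phi+\nabla\cdot\bm W=0\label{eq:phase}
\end{equation}
and
\begin{align}
&\kappa_0\ddot h+mnD^2h+\cK h+\nabla\cdot(P\nabla h)\nonumber\\
&\quad=\curl(sD\nabla h-\ell\,b\bm W)+\frac m\hbar\,b(\bv,\bm W-\gamma\bm j)\nonumber\\
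&\qquad+2\hbar nHj_0+\big[mn|b\bv|^2+2PK+\curl(sK\bv)\big]h.\label{eq:shape}
\end{align}

If we put $\bv=0$ and keep only the first two terms of Eq.~\eqref{eq:L2}, together with the inertia and bending energy of a flat substrate, we recover Eqs.~(29) and (46) of Ref.~\cite{Bai}. The Berry term \eqref{eq:berry} adds two effects. The coupling $2\hbar nHhj_0$ expresses that normal motion of a curved film changes its area and so compresses the fluid. The term $\nabla h\times\nabla\dot h$ is the gyroscopic response to tilting the pairs.

Galilean invariance gives a check. A cylinder in slow uniform motion with velocity $\bv_0$ has $h=t\,\bv_0\cdot\bN$, $\varphi=m\bv_0\cdot\bm X/\hbar$ and $\bm A=0$. Equation~\eqref{eq:phase} becomes $2\hbar nH\dot h=\gamma\Delta\varphi$, which holds because $\Delta\bm X=2H\bN$. Without the Berry term it would fail.

\section{Background with a wall}\label{sec:wall}

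Consider a flat film in which $n$, $\ell$, $\Sigma\ge0$ and $\bv=v\hat{\bm y}$ are constant on each side of the line $x=0$. Subscripts $\pm$ refer to $x\gtrless0$. We model the wall as a sharp, impermeable, massless line, held in place, with line tension $\tau\geq0$. This covers a wall between opposite chiralities, a jump in the current, and the edge of the superfluid, where $n$ vanishes on one side. Since $b=0$, the phase decouples from $h$.

For $h=\mathrm{Re}\,f(x)e^{i(ky-\omega t)}$ with $k\neq0$, define on each side
\begin{align}
\Pi^2&=k^4+\frac{\Sigma k^2-\kappa_0\omega^2-mn(\omega-kv)^2}{\kappa_r},\nonumber\\
\Lambda^2&=2k^2+\Sigma/\kappa_r+2\Pi .\label{eq:PiLambda}
\end{align}
The gyroscopic term reduces to a contact interaction on the wall. Together with the line tension, it has strength
\begin{equation}
U=k\big[s_+(\omega-kv_+)-s_-(\omega-kv_-)\big]-\tau k^2 .\label{eq:U}
\end{equation}
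We prove in Appendix~\ref{app:wall} that a bound wave of real frequency exists if and only if $\Pi_\pm^2>0$ and, taking positive roots,
\begin{gather}
\kappa_rZ=U,\label{eq:disp}\\
Z=\Lambda_+\Pi_++\Lambda_-\Pi_--\frac{(\Pi_+-\Pi_-)^2}{\Lambda_++\Lambda_-}.\nonumber
\end{gather}
The part of $U$ proportional to $k^2(s_-v_--s_+v_+)$ is the chiral drag of Ref.~\cite{Bai}. It is even in $k$. The part proportional to $\omega k$ comes from the Berry term and is odd in $k$.

\subsection{One-way flexural wave}

Let the fluid be at rest, and let $\omega_c(k)$ be the bottom of the bulk continuum, where the smaller of $\Pi_\pm^2$ vanishes.

\emph{For each $k$ there is at most one bound wave of positive frequency. It exists if and only if}
\begin{equation}
k(s_+-s_-)\,\omega_c>\kappa_rZ(\omega_c,k)+\tau k^2,\label{eq:exist}
\end{equation}
\emph{and its phase and group velocities both have the sign of $s_+-s_-$.}

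The proof is in Appendix~\ref{app:wall}. The wall thus has no backward channel at any frequency. A defect can scatter the wave into the gapless bulk, but cannot reflect it into a bound wave.

For a chirality wall, $s_+=-s_-=s>0$ and all other parameters agree on the two sides. Then $Z=2\Lambda\Pi$ vanishes at $\omega_c$, and Eq.~\eqref{eq:exist} becomes
\begin{equation}
k>0,\qquad \omega_c/k>\tau/2s .
\end{equation}
The wave exists whenever the flexural phase velocity exceeds $\tau/2s$. This holds at all wavelengths if $\tau=0$ or $\sqrt{\Sigma/\mu}>\tau/2s$. For $\Sigma=\tau=0$ the dispersion is $\omega=\tilde\omega\sqrt{\kappa_r/\mu}\,k^2$, where $\tilde\omega\in(0,1)$ is the unique root of
\begin{equation}
\frac{s\,\tilde\omega}{\sqrt{\kappa_r\mu}}=\sqrt{2(1-\tilde\omega^2)\big(1+\sqrt{1-\tilde\omega^2}\big)} .
\end{equation}

At the edge of the superfluid, binding competes with the difference in mass between the two sides. Take $\Sigma_\pm=\tau=0$, and put $\nu=mn/\mu$ and $r=\sqrt{1+\sqrt\nu}$. At $\omega_c$, the covered side has $(\Pi,\Lambda)=(0,\sqrt2|k|)$ and the bare side has $(\sqrt\nu k^2,\sqrt2\,r|k|)$. Hence $Z=|k|^3\sqrt{\nu/2}\,(1+r)$, and the one-way wave exists exactly when
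\begin{equation}
\Gamma\equiv\frac{\gamma\ell^2}{\kappa_r}>\frac12\Big(1+\sqrt{1+\sqrt\nu}\Big)^2 .\label{eq:edge}
\end{equation}
The right side lies between $2$ and $\frac32+\sqrt2$.

\subsection{Nonreciprocal buckling}

The approximation of Ref.~\cite{Bai} amounts to setting $\Sigma=\tau=0$, dropping the terms in $mn$, and keeping only $U=4\kappa_rk_ck^2$, where $k_c=(s_-v_--s_+v_+)/4\kappa_r$. A wave is found there for $|k|>k_c>0$. Now $Z=2\Lambda\Pi$ equals $4|k|^3$ at $\omega=0$ and grows without bound as $\omega^2\to-\infty$. For $0<|k|<k_c$, Eq.~\eqref{eq:disp} therefore has a root with $\omega^2<0$. The branch does not end at $k_c$: it becomes unstable, and the wall wrinkles.

Tension stabilizes the film up to a finite current. Consider a chirality wall with $\Sigma>0$ and the same velocity $v$ on both sides. The bulk buckles at
\begin{equation}
|v|=v_B=\sqrt{\Sigma/mn},
\end{equation}
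like a pipe conveying fluid \cite{Paidoussis}. Let $\hat\tau=\tau/(2\sqrt{\kappa_r\Sigma})$.

\emph{The flexural energy of the flat state is nonnegative exactly for $-v_c\le v\le v_B$. The two critical speeds differ if and only if}
\begin{equation}
\sqrt\Gamma>1+\hat\tau .\label{eq:diode}
\end{equation}
\emph{In that case}
\begin{equation}
\frac{v_c^2}{v_B^2}=\frac{1+p-p^2}{2-p},\qquad k_*^2=\frac{\Sigma}{\kappa_r}\,\frac{p-1}{(2-p)(p+1)},\label{eq:vc}
\end{equation}
\emph{where $k_*$ is the wave number of the wrinkles and $p$ is the unique root in $\big(1,\frac{1+\sqrt5}{2}\big)$ of}
\begin{equation}
\sqrt{\Gamma(1+p-p^2)}=p^{3/2}+\hat\tau\sqrt{2-p}.\label{eq:p}
\end{equation}

This is also proved in Appendix~\ref{app:wall}. The wall acts as a mechanical diode for the supercurrent, and the weak direction is the one in which the flow opposes the one-way wave. For $\tau=0$ the criterion is simply $\gamma\ell^2>\kappa_r$. The threshold is energetic, in the sense of the Landau criterion, and limits the current when it lies below the speed of sound.

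\section{Background with extrinsic curvature}\label{sec:cyl}

On a circular cylinder with uniform flow, all coefficients of Eq.~\eqref{eq:L2} are constant and the modes are plane waves $e^{i(\bk\cdot\bm r-\omega t)}$. With $\omega'=\omega-\bk\cdot\bv$, they obey
\begin{equation}
\begin{pmatrix}d_s&G\\ G^*&d_f\end{pmatrix}\begin{pmatrix}\varphi\\ h\end{pmatrix}=0,\qquad d_s=\gamma_0(\omega'^2-u^2k^2),\label{eq:matrix}
\end{equation}
where $d_f$ is real. We write the coupling for a general tensor $b$, since we need it again below (Appendix~\ref{app:L2}):
\begin{align}
G={}&-\gamma\ell\;\bk\times b\Big(\bk+\frac{\omega'\bv}{u^2}\Big)\nonumber\\
&+i\hbar n\Big[2H\omega'+2b(\bk,\bv)+\frac{\omega'}{u^2}b(\bv,\bv)\Big].\label{eq:G}
\end{align}
Let $x$ run around the cylinder, so that $b=\mathrm{diag}(a,0)$. For a fluid at rest the exact dispersion relation is
\begin{align}
&\gamma_0(\omega^2-u^2k^2)\big[\mu\omega^2+Pk^2-\cK(\bk)-\gamma\ell^2a^2k_y^2\big]\nonumber\\
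&\qquad=\gamma^2\ell^2a^2k_x^2k_y^2+\hbar^2n^2a^2\omega^2 .\label{eq:cyl}
\end{align}
The last term is absent from Ref.~\cite{Bai}. It vanishes at $\omega=0$, so the static tension energy $\gamma\ell^2a^2k_y^4/k^2$ found there is unchanged. On the sound cone, however, the ratio of the two couplings is $|\mathrm{Im}\,G/\mathrm{Re}\,G|\geq2/(|\ell|\xi k)$, where $\xi=\hbar/mu$. The new coupling therefore dominates in the hydrodynamic regime $\xi k\ll1$.

\emph{On a cylinder of any radius, with any uniform flow $|\bv|<u$, there is no Dirac point at $\bk\ne0$.}

Indeed, two independent modes at the same real $(\omega,\bk)$ require the whole matrix in Eq.~\eqref{eq:matrix} to vanish. From $d_s=0$ we get $\omega'=\pm uk$, and complex conjugation lets us choose the upper sign. Introduce the Mach vector $\bM=\bv/u$, the direction $\hk=(\cos\vartheta,\sin\vartheta)$, its perpendicular $\hk_\perp=\bN\times\hk$, and $\bm q=\hk+\bM$. Using $2H=b(\hk,\hk)+b(\hk_\perp,\hk_\perp)$, Eq.~\eqref{eq:G} becomes
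\begin{gather}
G=\hbar nuk\,(-\ell\xi k\,R+iI),\label{eq:Gshell}\\
R=b(\bm q,\hk_\perp),\qquad I=b(\bm q,\bm q)+b(\hk_\perp,\hk_\perp).\nonumber
\end{gather}
On the cylinder,
\begin{equation}
I/a=1+2M_x\cos\vartheta+M_x^2\geq(1-|M_x|)^2>0 ,
\end{equation}
so $G\neq0$. The argument does not use the form of $\cK$.

\section{Background with Gaussian curvature}\label{sec:saddle}

A general surface has no translation symmetry, so we study the local band structure. Let the background vary on a length $L_0$, with $b=O(1/L_0)$. We work to leading order in $\epsilon=1/kL_0$, at fixed $\xi k$ and fixed $|\bM|<1$.

At zeroth order the two modes decouple, and
\begin{equation}
d_f=\kappa_0\omega^2+mn\omega'^2-\Sigma k^2-\kappa_rk^4 .
\end{equation}
The sound frequency $\omega_s=uk+\bk\cdot\bv$ crosses the upper root $\omega_f$ of $d_f$ on the ring $k=k_g(\vartheta)$, where
\begin{equation}
\kappa_rk_g^2=\kappa_0(u+\hk\cdot\bv)^2+mnu^2-\Sigma .
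\end{equation}
We assume $\Sigma<mnu^2+\kappa_0(u-|\bv|)^2$, so that the ring is closed. Inside it $\omega_s>\omega_f$, and outside it $\omega_s<\omega_f$.

Every term of Eq.~\eqref{eq:L2} that mixes $\varphi$ with $h$ contains a factor of $b$. The leading coupling is therefore Eq.~\eqref{eq:Gshell} with the local values of $b$, $n$ and $\bv$. The $O(\epsilon)$ corrections to the diagonal entries only displace the ring. Near the ring,
\begin{align}
d_s&\simeq2uk\gamma_0(\omega-\omega_s),\nonumber\\
d_f&\simeq2uk\mu_*(\omega-\omega_f),\qquad \mu_*=\mu+\kappa_0\,\hk\cdot\bM>0 .\nonumber
\end{align}
After rescaling the amplitudes, Eq.~\eqref{eq:matrix} becomes the eigenvalue problem of
\begin{equation}
\mathcal H=\begin{pmatrix}\omega_s&g\\ g^*&\omega_f\end{pmatrix},\qquad
g=\frac u2\sqrt{\frac{mn}{\mu_*}}\,(\ell\xi k_gR-iI).\label{eq:H}
\end{equation}
The gap on the ring is $2|g|$. At a point where the fluid is at rest, it equals
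\begin{equation}
u\sqrt{\frac{mn}{\mu}}\,\Big[4H^2+\frac{(\ell\xi k_g)^2}{4}(a_1-a_2)^2\sin^22\vartheta\Big]^{1/2},
\end{equation}
with $\vartheta$ measured from a principal axis. The four Dirac points of Ref.~\cite{Bai} thus survive at rest only where $H=0$.

When the gap is open all around the ring, we define the Chern number $C$ as the Berry flux of the upper band through an annulus around the ring, divided by $2\pi$. The annulus is narrow compared with $k_g$ and wide compared with $\epsilon k_g$. The upper eigenvector is
\[
|+\rangle=\Big(\cos\frac\Theta2,\;e^{-i\arg g}\sin\frac\Theta2\Big),
\]
where $\Theta$ rises from $0$ to $\pi$ across the annulus. Its Berry connection is $i\langle+|d|+\rangle=\sin^2(\Theta/2)\,d\arg g$. By Stokes' theorem, $C$ is the winding number of $g$ around the ring, as in Ref.~\cite{Karzig}.

\emph{If $K\geq0$ and $b\neq0$, the gap is open and $C=0$.}

In this case $b$ is semidefinite, so $I=0$ would require both $\bm q$ and $\hk_\perp$ to lie in its kernel. These vectors are independent, because $\bm q\times\hk_\perp=1+\hk\cdot\bM>0$. Hence $I$ keeps its sign and $g$ cannot wind.

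If $K<0$, the two asymptotic lines $b(\bm t,\bm t)=0$ divide the tangent plane into four sectors. Take a sector that contains $\bv$ (any sector if $\bv=0$). Let $\chi_1,\chi_2\ge0$ be the angles from $\bv$ to its two sides, so that its opening is $\chi=\chi_1+\chi_2$. Define
\begin{equation}
\beta_0=\chi-\frac\pi2,\qquad \beta_{1,2}=\arcsin\frac{|\bM|\sin\chi_{1,2}}{\sqrt2}.\label{eq:beta}
\end{equation}
The angle $\beta_0$ measures the departure from a minimal surface. If $a_1$ belongs to the principal direction that bisects the sector, then $\sin\beta_0=2H/(a_1-a_2)$. The angles $\beta_{1,2}$ measure the flow across the two asymptotic lines.

\emph{For $K<0$, the ring contains a Dirac point if and only if $|\beta_0|=\beta_1+\beta_2$ or $|\beta_0|=|\beta_1-\beta_2|$. In all other cases}
\begin{equation}
C=\begin{cases}\sgn(\ell\beta_0),&|\beta_1-\beta_2|<|\beta_0|<\beta_1+\beta_2,\\[2pt]0,&\text{otherwise}.\end{cases}\label{eq:C}
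\end{equation}

The proof is in Appendix~\ref{app:chern}. In words, the bands are topological exactly when $|\beta_0|$, $\beta_1$ and $\beta_2$ are the sides of a triangle, and Dirac points appear when the triangle degenerates. The result depends only on the ratio of the principal curvatures, the Mach vector and the sign of $\ell$.

For flow along the principal direction of $a_1$, we have $\chi_1=\chi_2=\chi/2$ and $\cot(\chi/2)=\sqrt{-a_2/a_1}$. The inequality $|\beta_0|<2\beta_1$ is then equivalent to $|1-\cot(\chi/2)|<|\bM|$, so that
\begin{equation}
C=\begin{cases}+\sgn\ell,&1-|\bM|<\sqrt{-a_2/a_1}<1,\\ -\sgn\ell,&1<\sqrt{-a_2/a_1}<1+|\bM|,\end{cases}
\end{equation}
and $C=0$ outside this range. This applies to an azimuthal current on any surface of revolution. For example, on a torus whose major radius is less than twice its minor radius, $H$ changes sign on two circles. Any subsonic azimuthal current that is nonzero on these circles flanks each of them with two strips of opposite Chern number.

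\section{Conclusion}\label{sec:concl}

We have obtained the coupled Goldstone and flexural dynamics of a chiral superfluid about any steady state of a flexible surface. The curvature-induced tension of Ref.~\cite{Bai} survives in the static limit. Its other two effects are replaced. The boundary wave becomes one-way and no longer needs a current, while its threshold turns out to signal buckling. The Dirac cones are generically gapped, and reappear on saddles as transitions between bands of different Chern number.

The results of Secs.~\ref{sec:eom}--\ref{sec:cyl} are exact within the model \eqref{eq:L} and the sharp-wall description. Those of Sec.~\ref{sec:saddle} hold at leading order in the ratio of the wavelength to the scale of the background. The gap there is a direct gap at fixed $\bk$, and the two bands overlap in frequency, so we do not claim that $C\neq0$ implies protected boundary states. The model omits the normal component, fermionic edge states and the in-plane elasticity of the substrate.

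The chirality-wall wave and the curvature effects do not require a soft substrate, although the wave is weakly bound on a stiff one. The edge wave and the diode require $\Gamma$ of order one. The one-loop flow of Ref.~\cite{CJ} for a tensionless film with $\ell=1$ runs to $\Gamma=4$, which exceeds the threshold \eqref{eq:edge} and, for $\tau=0$, the threshold \eqref{eq:diode}. Whether these criteria persist in that strongly fluctuating regime is an open question.

\appendix

\section{Expansion of the action}\label{app:L2}

\subsection{Geometry}

For $\bm X=\bm X_0+h\bN_0$, the tangent vectors are
\[
\p_i\bm X=(\delta_i^j-hb_i^j)\,\p_j\bm X_0+\p_ih\,\bN_0 .
\]
Up to terms of third order in $h$, this gives
\begin{align}
g^{-1}&=1+2hb+3h^2b^2-\nabla h\otimes\nabla h,\nonumber\\
\mathcal J&\equiv dA/dA_0=1-2Hh+Kh^2+\tfrac12|\nabla h|^2,\\
\bm c&=\dot h\nabla h,\qquad w=\dot h .\nonumber
\end{align}
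The normal is parallel to $\bN_0-\bm t$, with $\bm t=(1-hb)^{-1}\nabla h$.

Orthonormality of the frame implies, for any two parameters on which it depends,
\begin{equation}
\p_\mu\Omega_\nu-\p_\nu\Omega_\mu=\bN\cdot(\p_\mu\bN\times\p_\nu\bN).\label{eq:F}
\end{equation}
The spatial components give the vorticity in Eq.~\eqref{eq:bg}. Now join $\bN_0$ to $\bN$ by the great circle $\bN_\lambda$, $0\le\lambda\le1$, and parallel transport the frame along it, so that $\Omega_\lambda=0$. Then
\[
\delta\Omega_\mu=\int_0^1d\lambda\,(\bN_\lambda\times\p_\lambda\bN_\lambda)\cdot\p_\mu\bN_\lambda .
\]
In this integral,
\begin{align*}
\bN_\lambda\times\p_\lambda\bN_\lambda&=-\bN_0\times\bm t+O(h^3),\\
\p_\mu\bN_\lambda&=\p_\mu\bN_0-\lambda\,\p_\mu\bm t+O(h^2).
\end{align*}
Using $\p_i\bN_0=-b_i^j\p_j\bm X_0$ and $b\bm u\times b\bv=K\,\bm u\times\bv$, we obtain through second order
\begin{align}
\delta\Omega_0&=\tfrac12\nabla h\times\nabla\dot h,\\
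v^i\delta\Omega_i&=\bv\cdot\bm A+Kh\,\nabla h\times\bv+\tfrac12\nabla h\times(\bv\cdot\nabla)\nabla h .\nonumber
\end{align}

\subsection{Lagrangian}

We take as variable the number of pairs per unit background area, and write it as $n+\varrho$. Then $\mathcal J$ multiplies only the substrate terms and the interaction, which is $\mathcal JV\big((n+\varrho)/\mathcal J\big)$.

The terms linear in $\varphi$ and $\varrho$ give the continuity and Bernoulli equations in \eqref{eq:bg}. The fluid terms linear in $h$ are
\[
-s\,\nabla h\times b\bv-mn\,b(\bv,\bv)h-2HPh ,
\]
and one integration by parts gives the force balance.

At second order, write $\bm a=\nabla\varphi+\ell\bm A$. The terms of Eq.~\eqref{eq:L} that contain time derivatives give
\begin{equation}
-\hbar\varrho\dot\varphi-\frac s2\nabla h\times\nabla\dot h+mn\,\dot h\,\bv\cdot\nabla h+\frac\mu2\dot h^2 .
\end{equation}
The in-plane kinetic energy gives
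\begin{align}
&-\varrho\big[\hbar\,\bv\cdot\bm a+mh\,b(\bv,\bv)\big]-\frac\gamma2|\bm a|^2-2\hbar nh\,b(\bv,\bm a)\nonumber\\
&-\frac32mn|b\bv|^2h^2+\frac{mn}2(\bv\cdot\nabla h)^2\nonumber\\
&-sKh\,\nabla h\times\bv-\frac s2\nabla h\times(\bv\cdot\nabla)\nabla h .
\end{align}
The interaction is homogeneous of degree one in $(n+\varrho,\mathcal J)$, and its $\mathcal J$ derivative is $-P$. It gives
\begin{equation}
-\frac{V''}2(\varrho+2Hnh)^2+P\Big(Kh^2+\frac12|\nabla h|^2\Big).
\end{equation}

The terms in $\bm a$ without $\varrho$ combine with $-\frac32mn|b\bv|^2h^2$ into $-\frac\gamma2|\bm j|^2+\frac12mn|b\bv|^2h^2$. The terms containing $\varrho$ are
\[
-\hbar\varrho j_0-\tfrac12V''(\varrho+2Hnh)^2 .
\]
They are stationary at $\hbar\varrho=-\Phi$, where they equal $\frac12\gamma_0j_0^2+2\hbar nHhj_0$. Adding everything gives Eq.~\eqref{eq:L2}. No integration by parts was used at second order, so the formula also applies on each side of a wall. Equations \eqref{eq:phase} and \eqref{eq:shape} follow by variation, using that $nD$ is antisymmetric because $\nabla\cdot(n\bv)=0$.

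For a plane wave with constant coefficients, $\nabla h\times D\nabla h=0$ and
\begin{align*}
j_0&=-i\omega'\varphi+\Big[i\ell\,\bk\times b\bv+\frac m\hbar b(\bv,\bv)\Big]h,\\
\bk\cdot\bm j&=ik^2\varphi+\Big[i\ell\,\bk\times b\bk+\frac{2m}{\hbar}b(\bk,\bv)\Big]h .
\end{align*}
Substituting these in Eq.~\eqref{eq:phase} gives $d_s\varphi+Gh=0$, with $G$ as in Eq.~\eqref{eq:G}. The matrix is Hermitian because it derives from a real action.

\section{Bound waves and buckling at a wall}\label{app:wall}

\subsection{Dispersion relation}

For $h=\mathrm{Re}\,f(x)e^{i(ky-\omega t)}$, the average of $\nabla h\times D\nabla h$ over $y$ is $\frac12k(\omega-kv)(|f|^2)'$. Including the line energy $\frac\tau2(\p_yh)^2$, the averaged Lagrangian is $-Q/4$, where
\begin{align}
Q={}&\kappa_r\int dx\Big[|f''|^2+\Big(2k^2+\frac{\Sigma}{\kappa_r}\Big)|f'|^2+\Pi^2|f|^2\Big]\nonumber\\
&-U|f(0)|^2 .\label{eq:Q}
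\end{align}
Bound waves are the stationary points of $Q$ that decay at infinity. For them $f$, $f'$ and $f''$ are continuous at $x=0$.

Suppose first that $\Pi_\pm^2>0$. The bulk operator factorizes as $(\p^2+\Lambda\p+\Pi)(\p^2-\Lambda\p+\Pi)$, so the decaying solutions are those of
\begin{equation}
f''\pm\Lambda_\pm f'+\Pi_\pm f=0\qquad(x\gtrless0).\label{eq:first}
\end{equation}
Integration by parts shows that, for any $f$, the integral in Eq.~\eqref{eq:Q} over each half line equals
\begin{align}
&\int|f''\pm\Lambda_\pm f'+\Pi_\pm f|^2dx\nonumber\\
&\quad+\Big[\Lambda_\pm|f'|^2\pm2\Pi_\pm\mathrm{Re}(f^*f')+\Lambda_\pm\Pi_\pm|f|^2\Big]_{x=0}.
\end{align}
The sum of the two brackets is minimal at
\[
f'(0)=-\frac{\Pi_+-\Pi_-}{\Lambda_++\Lambda_-}f(0),
\]
where it equals $Z|f(0)|^2$. Therefore
\begin{equation}
\min_{f(0)=1}Q=\kappa_rZ-U,\label{eq:min}
\end{equation}
and a nonzero stationary point exists exactly when this vanishes. It is then unique up to a factor. This proves Eq.~\eqref{eq:disp}. It also shows that $Z$ is the attained minimum of a positive integral, so $Z>0$ and $Z$ increases with $\Pi_\pm^2$.

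Suppose instead that $\Pi_-^2\le0$. The only decaying solution on $x<0$ is then $f=f(0)e^{\lambda x}$ with $\lambda>0$. On $x>0$, either $f'=-\lambda_+f$ with $\lambda_+>0$, or Eq.~\eqref{eq:first} holds. Continuity gives
\[
(\lambda+\lambda_+)f(0)=0\quad\text{or}\quad(\lambda^2+\Lambda_+\lambda+\Pi_+)f(0)=0 .
\]
In both cases $f(0)=f'(0)=0$, and so $f\equiv0$. The case $\Pi_+^2\le0$ is symmetric. No bound wave is embedded in the continuum.

\subsection{Direction of propagation}

At rest, set
\[
F(\omega)=\kappa_rZ+\tau k^2-k(s_+-s_-)\omega ,\qquad 0\le\omega<\omega_c .
\]
If $k(s_+-s_-)\le0$, then $F>0$ and there is no wave. Otherwise $F$ is strictly decreasing, with $F(0)>0$. It has one root if $F(\omega_c)<0$ and none otherwise, which is Eq.~\eqref{eq:exist}.

For the group velocity we use two properties of the bound wave. First, $Q=0$. Second, $Q$ is stationary under $f(x)\to f(\lambda x)$ at $\lambda=1$, which gives
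\begin{equation}
Y\equiv\int dx\big[3\kappa_r|f''|^2+(2\kappa_rk^2+\Sigma)|f'|^2-\kappa_r\Pi^2|f|^2\big]=0 .
\end{equation}
Taking derivatives at fixed $f$, we find
\begin{align}
k\p_kQ&=k\p_kQ-Q+Y\nonumber\\
&=2\int dx\big[\kappa_r|f''-k^2f|^2+\mu\omega^2|f|^2\big]\nonumber\\
&\quad+\tau k^2|f(0)|^2>0,\\
-\omega\p_\omega Q&=2\int dx\,\mu\omega^2|f|^2\nonumber\\
&\quad+k(s_+-s_-)\omega|f(0)|^2>0 .
\end{align}
Since $Q$ is stationary in $f$, we have $d\omega/dk=-\p_kQ/\p_\omega Q$. This has the sign of $\omega/k$.

\subsection{Critical velocity}

The conserved flexural energy is $\frac12\int\mu\dot h^2$ plus a static part, whose Fourier components are proportional to $Q$ at $\omega=0$. For $|v|>v_B$, long waves along $y$ far from the wall have $\Pi^2<0$ and negative energy.

For $|v|<v_B$, put $\zeta=1-v^2/v_B^2\in(0,1]$. At the chirality wall, $Z=2\Lambda\Pi$ and $U=-(2sv+\tau)k^2$. By Eq.~\eqref{eq:min}, the energy is nonnegative if and only if
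\begin{equation}
-2sv-\tau\le\inf_k\frac{2\kappa_r\Lambda\Pi}{k^2}.\label{eq:stab}
\end{equation}
This always holds for $v\geq0$. The variable
\[
p=\frac{\Pi}{k^2}=\Big(1+\frac{\zeta\Sigma}{\kappa_rk^2}\Big)^{1/2}
\]
ranges over $(1,\infty)$, and in terms of it
\begin{equation}
\Big(\frac{\kappa_r\Lambda\Pi}{k^2}\Big)^2=\kappa_r\Sigma\;p^2\Big(1+\frac{2\zeta}{p-1}\Big).
\end{equation}
The right side has a single minimum, at $\zeta=(p-1)^2/(2-p)$, where it equals $\kappa_r\Sigma\,p^3/(2-p)$. As $\zeta$ increases from $0$ to $1$, this $p$ increases from $1$ to $(1+\sqrt5)/2$.

Using $sv_B=\sqrt{\Gamma\kappa_r\Sigma}$, the condition \eqref{eq:stab} for $v<0$ reads
\begin{equation}
\sqrt{\Gamma\,\frac{1+p-p^2}{2-p}}\le\hat\tau+\sqrt{\frac{p^3}{2-p}} .
\end{equation}
The left side is $\sqrt{\Gamma(1-\zeta)}$ and decreases to zero over this range of $p$, while the right side increases. The inequality therefore fails for some $|v|<v_B$ exactly when it fails at $p=1$, which is Eq.~\eqref{eq:diode}. Equality gives Eq.~\eqref{eq:p}, and the definitions of $\zeta$ and $p$ give Eq.~\eqref{eq:vc}. The cases $|v|=v_B$ follow by continuity of $Q$ in $v$.

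\section{Dirac points and Chern number on a saddle}\label{app:chern}

Let $\bm e(\phi)$ be the unit vector at angle $\phi$. Consider the circle $\bm m(\phi)=\bM+\sqrt2\,\bm e(\phi)$, and the function
\[
B(\phi)=b\big(\bm m(\phi),\bm m(\phi)\big).
\]
Since $\hk\pm\hk_\perp=\sqrt2\,\bm e(\vartheta\pm\pi/4)$, Eq.~\eqref{eq:Gshell} gives
\begin{equation}
B(\vartheta\pm\pi/4)=b(\bm q\pm\hk_\perp,\bm q\pm\hk_\perp)=I\pm2R .
\end{equation}
Define
\[
z(\vartheta)=B(\vartheta-\pi/4)+iB(\vartheta+\pi/4).
\]
Up to a real nonzero factor, $g$ is the image of $z$ under the real linear map
\[
(X,Y)\mapsto\Big(\frac{\ell\xi k_g}{4}(X-Y),\ \frac{X+Y}{2}\Big),
\]
whose determinant is $\ell\xi k_g/4$. Hence $g$ and $z$ have the same zeros, and $C$ is $\sgn\ell$ times the winding number of $z$.

The circle encloses the origin, so it crosses each of the four asymptotic rays once, transversally. Thus $B$ has four simple zeros and alternates in sign between them. Measure angles from $\bM$. The ray at angle $\psi$ meets the circle where $\sqrt2\sin(\phi-\psi)=|\bM|\sin\psi$. For the four rays $\psi=-\chi_1,\ \chi_2,\ \pi-\chi_1,\ \pi+\chi_2$, the zeros of $B$ lie at
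\[
-\chi_1-\beta_1,\quad \chi_2+\beta_2,\quad \pi-\chi_1+\beta_1,\quad \pi+\chi_2-\beta_2 .
\]
The four arcs between consecutive zeros therefore subtend the angles
\begin{align}
\alpha_{1,3}&=\frac\pi2+\beta_0\pm(\beta_1+\beta_2),\nonumber\\
\alpha_{2,4}&=\frac\pi2-\beta_0\pm(\beta_1-\beta_2).\label{eq:arcs}
\end{align}
Two adjacent arcs add up to $\pi\pm2\beta_1$ or $\pi\pm2\beta_2$. For subsonic flow $\beta_{1,2}<\pi/4$, so any two adjacent arcs together exceed $\pi/2$.

The function $z$ vanishes exactly when two zeros of $B$ are $\pi/2$ apart. By the last remark they must be consecutive, so some $\alpha_j$ equals $\pi/2$. By Eq.~\eqref{eq:arcs}, this means $|\beta_0|=\beta_1+\beta_2$ or $|\beta_0|=|\beta_1-\beta_2|$. The touching is conical. Along the ring $dz/d\vartheta\neq0$, because the zeros of $B$ are simple, and across the ring $\omega_s-\omega_f$ has a simple zero.

Now assume that no $\alpha_j$ equals $\pi/2$. The winding number of $z$ is the sum, over its crossings of the real axis, of
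\[
\tfrac12\sgn(\mathrm{Re}\,z)\,\sgn(\p_\vartheta\mathrm{Im}\,z).
\]
A crossing occurs when $\vartheta+\pi/4$ reaches the end $\phi_j$ of arc $j$. There $B'(\phi_j)$ has the sign opposite to that of $B$ on arc $j$, and $\mathrm{Re}\,z=B(\phi_j-\pi/2)$. If $\alpha_j>\pi/2$, the point $\phi_j-\pi/2$ lies on arc $j$ and the crossing contributes $-\frac12$. If $\alpha_j<\pi/2$, it lies on the preceding arc and the crossing contributes $+\frac12$. Therefore
\begin{equation}
C=-\frac{\sgn\ell}{2}\sum_{j=1}^4\sgn\Big(\alpha_j-\frac\pi2\Big).
\end{equation}
Arcs 1 and 3 contribute $2\sgn\beta_0$ to the sum if $|\beta_0|>\beta_1+\beta_2$, and zero otherwise. Arcs 2 and 4 contribute $-2\sgn\beta_0$ if $|\beta_0|>|\beta_1-\beta_2|$, and zero otherwise. This is Eq.~\eqref{eq:C}.

\end{document}
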